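\documentclass[leqno,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rad}{\mathbb{E}}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\ric}{\mathsf{Ric}}
\newcommand{\hD}{\hat{D}}
\newcommand{\hnabla}{\widehat{\nabla}}
\newcommand{\bnabla}{\bar{\nabla}}
\newcommand{\hX}{\hat{X}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\hZ}{\hat{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Lifting Einstein statistical structures]{A short proof of the lifting theorem for Einstein statistical structures}
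\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of D.~J.~F. Fox lifts an Einstein special statistical structure to an Einstein AH structure on a principal bundle with one-dimensional fiber and suitably compatible curvature. A short, self-contained proof is given. Only one Ricci tensor has to be calculated, because the lift commutes with conjugacy and the conservation condition follows from the Ricci identity for the vertical vector field. The proof shows that the length of the fibers need not be normalized, and this removes the bound on the Euler number from the application to circle bundles over convex projective surfaces. The same calculation yields the existence and uniqueness of the cone connection of an extended projective structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A torsion-free affine connection $\nabla$ and a pseudo-Riemannian metric $g$ form a \emph{special statistical structure} when $\nabla g$ is completely symmetric and trace-free. Requiring this only up to a term $\chi\otimes g$ gives the conformally invariant notion of an \emph{AH structure}, which includes that of a Weyl structure. Einstein equations for these structures were formulated by Fox \cite{Fox-ahs, Fox-conelike}. Among their solutions are the Einstein--Weyl structures and the structures induced on affine spheres.

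Einstein metrics on circle bundles over K\"ahler--Einstein manifolds of positive scalar curvature go back to Kobayashi \cite{Kobayashi}. Pedersen and Swann \cite{Pedersen-Swann} found Einstein--Weyl structures on these bundles (see also \cite{Calderbank-Pedersen}). The main theorem of \cite{Fox-conelike}, called here the \emph{lifting theorem}, extends their construction to bases carrying an Einstein special statistical structure. The purpose of this article is to simplify its proof. The results are the following.
\begin{itemize}
\item Theorem \ref{maintheorem} contains the lifting theorem \cite[Theorem 10.10]{Fox-conelike}, for the same metric and connection and in every signature. The construction has a parameter $t\neq -1$ that governs the length of the fibers. The full Einstein equations are obtained in \cite{Fox-conelike} for $t=0$, and here for all $t$.
\item Theorem \ref{surfacetheorem} gives Lorentzian Einstein AH structures on every principal circle bundle over a compact oriented convex projective surface of genus at least two. In \cite[Theorem 10.13]{Fox-conelike} the Euler number is bounded by the Euler characteristic, and the necessity of the bound is left open. It is not necessary.
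\end{itemize}

The proof in \cite{Fox-conelike} appears to be the only one in the literature. It regards the lifted connection $\hD$ as a perturbation of a \emph{cone connection} $\hnabla$ that generalizes the connection of T.~Y. Thomas \cite{Thomas}. The curvature of $\hnabla$ and the $\hnabla$-derivatives of the lifted metric and the curvature form are found first \cite[Section 6 and Lemma 10.1]{Fox-conelike}. The Ricci tensor of $\hD$ is then reached through an intermediate connection, by differentiating and contracting a difference tensor \cite[Lemma 10.9]{Fox-conelike}. Two further calculations treat the conjugate Ricci tensor and the conservation condition.

Three observations replace these steps. First, $\hD$ is as simple as $\hnabla$ when evaluated on horizontal lifts and the vertical generator $\rad$, so its Ricci tensor can be read off directly. Second, the conjugate of the lift is the lift of the conjugate, so the conjugate Ricci tensor needs no calculation. Third, the trace-free part of $\hD\rad$ is a multiple of the curvature form, so the conservation condition is the Ricci equation contracted with $\rad$.

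The tools are classical. Curvature formulas in a frame adapted to a submersion are found in \cite{Kobayashi, ONeill} for metrics and in \cite{Abe-Hasegawa} for affine connections, and Fox calculates the curvature of $\hnabla$ this way. The third observation is an affine version of the familiar identity relating the Laplacian of a Killing field to the Ricci tensor. The construction itself and the identities \eqref{DG} and \eqref{DE} are due to Fox. They are rederived below, and no result of \cite{Fox-conelike} is assumed.

Section \ref{ahsection} contains the definitions and a lemma on symplectic forms, and Section \ref{bundlesection} contains the curvature calculation. The lifting theorem is proved in Section \ref{liftsection} and applied to surfaces in Section \ref{surfacesection}. Section \ref{conesection}, on which nothing else depends, deduces from the same calculation the characterization of cone connections in \cite[Theorem 6.2]{Fox-conelike}.

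\subsection*{Notational conventions}
Everything is smooth, and $M$ is a connected manifold of dimension $n\geq 2$. The curvature of a connection $\nabla$ is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and its Ricci tensor is $\ric(\nabla)(Y,Z)=\tr(X\mapsto R(X,Y)Z)$. Parentheses and brackets around indices denote symmetrization and antisymmetrization. The divergence of an endomorphism field $S$ is $(\dv S)_i=\nabla_pS_i{}^p$.

Throughout, $\rho:N\to M$ is a principal bundle with group $S^1$ or $\rea^{\ast}$, and $\rad$ generates the principal action. A principal connection is an invariant one-form $\beta$ with $\beta(\rad)=1$. Its curvature is the closed two-form $\omega$ on $M$ with $d\beta=\rho^{\ast}\omega$. The horizontal lift of a vector field $X$ is written $\hX$ or $X^{\wedge}$, so that
\begin{equation}\label{brackets}
[\hX,\hY]=[X,Y]^{\wedge}-\omega(X,Y)\rad,\qquad [\rad,\hX]=0.
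\end{equation}
Functions on $M$ are identified with their pullbacks. Lowercase indices are used on $M$ and uppercase indices on $N$.

\section{Statistical structures and AH structures}\label{ahsection}
The terminology is that of \cite[Section 9]{Fox-conelike}. An \emph{AH structure} on an $m$-manifold is a torsion-free connection $D$ together with a conformal class $[G]$ of pseudo-Riemannian metrics such that
\begin{equation}\label{ah}
D_IG_{JK}=\chi_IG_{JK}+\mathcal{L}_{IJK},
\end{equation}
where $\chi$ is a one-form and $\mathcal{L}$ is completely symmetric and trace-free. The symmetry says that $D_{[I}G_{J]K}=\chi_{[I}G_{J]K}$. The vanishing of the trace then says that $D$ is \emph{aligned}, that is, $G^{AB}D_IG_{AB}=mG^{AB}D_AG_{BI}$. The \emph{conjugate} connection is $\bar{D}=D+G^{KA}\mathcal{L}_{IJA}$, and the \emph{scalar curvature} associated with $G$ is $\sigma=G^{AB}\ric(D)_{AB}$.

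\begin{definition}
An AH structure is \emph{half naive Einstein} if $\ric(D)_{(IJ)}=\tfrac{\sigma}{m}G_{IJ}$. It is \emph{naive Einstein} if also $\ric(\bar D)_{(IJ)}=\tfrac{\sigma}{m}G_{IJ}$. It is \emph{Einstein} if it is naive Einstein and satisfies the \emph{conservation condition}
\begin{equation}\label{conservation}
d\sigma_I+\sigma\chi_I+\tfrac{m}{2}G^{AB}D_Ad\chi_{BI}=0.
\end{equation}
\end{definition}
Passing from $G$ to $e^fG$ changes $\chi$ to $\chi+df$ and $\sigma$ to $e^{-f}\sigma$, and multiplies the left side of \eqref{conservation} by $e^{-f}$. These conditions can therefore be checked with a single $G$.

For a special statistical structure $(\nabla,g)$ on $M$, write $L_{ijk}=\nabla_ig_{jk}$ and $L_{ij}{}^k=g^{kp}L_{ijp}$. That $L$ is trace-free means that $\nabla$ preserves the volume density of $g$. The conjugate connection $\bnabla=\nabla+L_{ij}{}^k$ satisfies $\bnabla g=-L$, so $(\bnabla,g)$ is also special statistical. The pair $(\nabla,g)$ is \emph{Einstein} if $(\nabla,[g])$ is. As $\chi=0$, this means that $\ric(\nabla)_{(ij)}$ and $\ric(\bnabla)_{(ij)}$ equal the same constant multiple of $g_{ij}$.

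A two-form $\omega$ determines a $g$-skew endomorphism $J$ by $g(JX,Y)=\omega(X,Y)$. The compatibility condition in the lifting theorem is that, for a constant $\alpha$,
\begin{equation}\label{compatible}
\omega_{ip}\omega_{qj}g^{pq}=\alpha g_{ij},\qquad\text{or, equivalently,}\qquad J^2=\alpha\Id.
\end{equation}
The next lemma is a variant of the fact that the fundamental form of an almost K\"ahler manifold is coclosed.

\begin{lemma}\label{divlemma}
If $(\nabla,g)$ is special statistical and $\omega$ is a closed two-form satisfying \eqref{compatible} with $\alpha\neq0$, then $\dv J=0$.
\end{lemma}
\begin{proof}
The form $\omega$ is symplectic. Define $\Lambda^{ij}$ by $\omega_{ip}\Lambda^{pj}=\delta_i{}^j$, so that \eqref{compatible} reads $J_i{}^p=\alpha g_{ij}\Lambda^{jp}$. In Darboux coordinates the components of $\Lambda$ are constant. So is $\det g$, because $(\det\omega)^2=\alpha^n(\det g)^2$. Since $\nabla$ preserves the volume density, its Christoffel symbols satisfy $\Gamma_{pq}{}^p=0$. Hence
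\[
\nabla_pJ_i{}^p=\alpha L_{pij}\Lambda^{jp}+\alpha g_{ij}\Gamma_{pq}{}^j\Lambda^{qp}.
\]
Both terms vanish, because each contracts the antisymmetric $\Lambda$ with a symmetric pair of indices.
\end{proof}

\section{Invariant connections on principal bundles}\label{bundlesection}
Fix a principal connection $\beta$ on $N$ with curvature $\omega$. On $M$, let $\nabla$ be a torsion-free connection, $Q$ a covariant two-tensor with $2Q_{[ij]}=-\omega_{ij}$, and $S$ an endomorphism field. For $c\in\rea$, the formulas
\begin{equation}\label{table}
D_{\hX}\hY=(\nabla_XY)^{\wedge}+Q(X,Y)\rad,\qquad D_{\hX}\rad=D_{\rad}\hX=(SX)^{\wedge},\qquad D_{\rad}\rad=c\rad
\end{equation}
define an invariant connection $D$ on $N$, which is torsion-free by \eqref{brackets}.

\begin{lemma}\label{riccilemma}
The Ricci tensor of the connection \eqref{table} is given by
\begin{align*}
\ric(D)(\hY,\hZ)&=\ric(\nabla)(Y,Z)+(c+\tr S)Q(Y,Z)-Q(SY,Z)-Q(Y,SZ)+\omega(SZ,Y),\\
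\ric(D)(\rad,\hY)&=(\dv S)(Y),\\
\ric(D)(\hY,\rad)&=(\dv S)(Y)-Y(\tr S),\\
\ric(D)(\rad,\rad)&=\tr(cS-S^2).
\end{align*}
\end{lemma}
\begin{proof}
Let $R$ and $R^D$ be the curvatures of $\nabla$ and $D$. Substituting \eqref{table} and \eqref{brackets} in the definition of $R^D$ gives
\begin{equation}\label{curvature}
\begin{aligned}
R^D(\hX,\hY)\hZ&=\big(R(X,Y)Z+Q(Y,Z)SX-Q(X,Z)SY+\omega(X,Y)SZ\big)^{\wedge}\\
&\qquad+\big((\nabla_XQ)(Y,Z)-(\nabla_YQ)(X,Z)\big)\rad,\\
R^D(\rad,\hY)\hZ&=-\big((\nabla_YS)Z\big)^{\wedge}+Q(Y,cZ-SZ)\rad,\\
R^D(\hX,\hY)\rad&\equiv\big((\nabla_XS)Y-(\nabla_YS)X\big)^{\wedge}\pmod{\rad},\\
R^D(\rad,\hY)\rad&=(S^2Y-cSY)^{\wedge}.
\end{aligned}
\end{equation}
The claims follow because $\ric(D)(U,V)$ is the sum of $\beta(R^D(\rad,U)V)$ and the trace of $X\mapsto T\rho(R^D(\hX,U)V)$.
\end{proof}

\section{The lifting theorem}\label{liftsection}
Let $\nabla$ be a torsion-free connection on $M$ whose symmetrized projective Schouten tensor
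\[
g_{ij}=\tfrac{1}{1-n}\ric(\nabla)_{(ij)}
\]
is nondegenerate, and let $\beta$ be a principal connection on $N$ with curvature $\omega$. The \emph{cone connection} $\hnabla$ of $(\nabla,\beta)$ is the connection \eqref{table} with $Q=g-\tfrac12\omega$, $S=\Id$, and $c=1$. Fix $s,t\in\rea$ with $a=1+t\neq0$. The metric and connection considered in \cite{Fox-conelike} are $G=a\,\beta\otimes\beta-\rho^{\ast}g$ and $\hD=\hnabla+\Omega$, where
\[
\Omega_{IJ}{}^K=a\beta_{(I}d\beta_{J)A}G^{AK}-t\beta_I\beta_J\rad^K+(s-1)\big(2\beta_{(I}\delta_{J)}{}^K-G_{IJ}\rad^K\big)+2st\beta_{(I}\delta_{J)}{}^K.
\]
The endomorphism $d\beta_{IA}G^{AK}$ annihilates $\rad$ and sends $\hX$ to $-(JX)^{\wedge}$. Hence
\[
\Omega(\hX,\hY)=(s-1)g(X,Y)\rad,\quad \Omega(\hX,\rad)=\big((as-1)X-\tfrac a2JX\big)^{\wedge},\quad \Omega(\rad,\rad)=(as-1)\rad,
\]
and so $\hD$ is the connection \eqref{table} with
\begin{equation}\label{data}
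Q=sg-\tfrac12\omega,\qquad S=a\big(s\Id-\tfrac12J\big),\qquad c=as.
\end{equation}
This can be taken as the definition of $\hD$. Neither $\hnabla$ nor $\Omega$ is used in the proof below.

\begin{theorem}\label{maintheorem}
Suppose that $(\nabla,g)$ is special statistical, and that either \eqref{compatible} holds with a constant $\alpha\neq0$, or $\omega=0$ and $\alpha=0$.
\begin{enumerate}
\item\label{half} The pair $(\hD,[G])$ is an AH structure with $\chi=-2s(1+t)\beta$. In particular, $\hD$ is aligned and $\hD_{[I}G_{J]K}=-2s(1+t)\beta_{[I}G_{J]K}$. It is half naive Einstein if and only if
\begin{equation}\label{scondition}
s^2=\frac{1}{1+t}+\frac{(n+2)\alpha}{4(n-1)},
\end{equation}
an equation solvable for $s$ whenever $\alpha\geq-\tfrac{4(n-1)}{(n+2)(1+t)}$.
\item\label{full} If \eqref{scondition} holds and $(\nabla,g)$ is Einstein, necessarily with scalar curvature $-n(n-1)$, then $(\hD,[G])$ is Einstein. Its scalar curvature associated with $G$ is $-\tfrac14n(n+1)(1+t)\alpha$.
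\end{enumerate}
If $\alpha\neq0$, then $n$ is even, and $\alpha<0$ when $g$ is definite.
\end{theorem}

\begin{proof}
\emph{The AH condition.} By \eqref{data}, $g(SX,Y)=aQ(X,Y)$, and the symmetric part of this tensor is $asg$. By \eqref{table},
\begin{align*}
(\hD_{\hX}G)(\hY,\hZ)&=-L(X,Y,Z),& (\hD_{\rad}G)(\hY,\hZ)&=2as\,g(Y,Z),\\
(\hD_{\hX}G)(\hY,\rad)&=g(SX,Y)-aQ(X,Y)=0,& (\hD_{\rad}G)(\hY,\rad)&=0,\\
(\hD_{\hX}G)(\rad,\rad)&=0,& (\hD_{\rad}G)(\rad,\rad)&=-2a^2s.
\end{align*}
That is,
\begin{equation}\label{DG}
\hD G=\chi\otimes G-\rho^{\ast}L,\qquad \chi=-2as\beta.
\end{equation}
This is \eqref{ah}, because $\rho^{\ast}L$ is completely symmetric and $G$-trace-free.

\smallskip\noindent
\emph{The Ricci tensor.} Put $\lambda=-\tfrac14na\alpha$. The trace $\tr S=nas$ is constant, $cS-S^2=\tfrac{a^2}{4}(2sJ-\alpha\Id)$ has trace $\lambda a$, and $\dv S=0$ by Lemma \ref{divlemma} (or trivially, if $\omega=0$). So Lemma \ref{riccilemma} gives
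\begin{equation}\label{ricE}
\ric(\hD)(\rad,\cdot\,)=\ric(\hD)(\,\cdot\,,\rad)=\lambda a\beta=\lambda G(\rad,\cdot\,).
\end{equation}
Since $Q(SY,Y)+Q(Y,SY)=2as^2g(Y,Y)$ and $\omega(SY,Y)=-\tfrac12a\alpha\,g(Y,Y)$, it also gives
\begin{equation}\label{ricH}
\ric(\hD)(\hY,\hY)=\big((n-1)(as^2-1)-\tfrac12a\alpha\big)g(Y,Y).
\end{equation}
As $G(\hY,\hY)=-g(Y,Y)$, the symmetric part of $\ric(\hD)$ is a multiple of $G$ exactly when the coefficient in \eqref{ricH} equals $-\lambda$. This equation is \eqref{scondition}, and when it holds the symmetric part is $\lambda G$. This proves \eqref{half}.

\smallskip\noindent
\emph{The conjugate Ricci tensor.} Assume the hypotheses of \eqref{full}. By \eqref{DG}, the conjugate of $\hD$ is obtained by adding $-G^{KA}(\rho^{\ast}L)_{IJA}$, which is the horizontal lift of $L_{ij}{}^k$. It is therefore given by \eqref{table} and \eqref{data} with $\bnabla$ in place of $\nabla$. The pair $(\bnabla,g)$ is special statistical, and $\ric(\bnabla)_{(ij)}=(1-n)g_{ij}$ because $(\nabla,g)$ is Einstein. So the previous paragraph applies to $\bnabla$, and shows that the conjugate of $\hD$ also has symmetrized Ricci tensor $\lambda G$. Thus $(\hD,[G])$ is naive Einstein, with constant scalar curvature $\sigma=(n+1)\lambda$.

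\smallskip\noindent
\emph{The conservation condition.} By \eqref{table} and \eqref{data},
\begin{equation}\label{DE}
\hD_I\rad^K=as\,\delta_I{}^K+\tfrac a2\,d\beta_{IB}G^{BK},
\end{equation}
which has constant trace. By \eqref{DG}, $\hD_AG^{AB}=-G^{AB}\chi_A=2s\rad^B$, and this vector is annihilated by $d\beta$. Hence \eqref{ricE} and the Ricci identity give
\[
\lambda a\beta_I=\ric(\hD)_{IA}\rad^A=\hD_A\hD_I\rad^A-\hD_I\hD_A\rad^A=-\tfrac a2G^{AB}\hD_Ad\beta_{BI}.
\]
Because $\chi$ is a constant multiple of $\beta$, it follows that $\lambda\chi_I+\tfrac12G^{AB}\hD_Ad\chi_{BI}=0$. Multiplied by $n+1$, this is \eqref{conservation}, which proves \eqref{full}.

Finally, if $\alpha\neq0$ then $\omega$ is nondegenerate, so $n$ is even. If $g$ is also definite, $g(JX,JX)=-\alpha g(X,X)$ forces $\alpha<0$.
\end{proof}

\begin{remark}
For $t\neq0$ the Ricci tensor found here disagrees with the formula printed in \cite[Lemma 10.9]{Fox-conelike}. Under the hypotheses of Theorem \ref{maintheorem}, the symmetric part of that formula has an additional term $t(1-s^2)G$. The case $s=0$, $\omega=0$ shows that this term should be absent: $\rad$ is then $\hD$-parallel, so $\ric(\hD)(\rad,\rad)$ is $0$ rather than $t(1+t)$. The term is a multiple of $G$ and vanishes at $t=0$, so it does not affect the assertions of \cite[Theorem 10.10]{Fox-conelike}. It does conceal the validity of \eqref{conservation} for other values of $t$.
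\end{remark}

\section{Circle bundles over convex projective surfaces}\label{surfacesection}
Let $M$ be a compact oriented surface of genus $k\geq2$ with a properly convex flat real projective structure. As in \cite{Fox-conelike}, the statistical structure on $M$ comes from the existence of hyperbolic affine spheres \cite{Cheng-Yau-mongeampere, Cheng-Yau-spheres}, in the following form (see \cite{Loftin}). \emph{There are a torsion-free connection $\nabla$ representing the projective structure and a Riemannian metric $g$, the Cheng--Yau metric, such that $(\nabla,g)$ is special statistical and $R(X,Y)Z=g(X,Z)Y-g(Y,Z)X$.}

The identity $Xg(Y,Z)=g(\nabla_XY,Z)+g(Y,\bnabla_XZ)$ shows that the curvature of $\bnabla$ is minus the $g$-adjoint of $R(X,Y)$, which is $R(X,Y)$ itself. So $\ric(\nabla)=\ric(\bnabla)=-g$, and $(\nabla,g)$ is Einstein with scalar curvature $-2$.

\begin{theorem}\label{surfacetheorem}
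With $M$, $\nabla$, and $g$ as above, let $\rho:N\to M$ be a principal circle bundle with arbitrary Euler number $e$. There are a principal connection $\beta$, a Lorentzian metric $G=(1+t)\beta\otimes\beta-\rho^{\ast}g$ with $t>-1$, and a torsion-free connection $\hD$ with the following properties.
\begin{enumerate}
\item\label{s1} $(\hD,[G])$ is an Einstein AH structure.
\item\label{s2} The fibers are timelike and $\hD$-totally geodesic, $\rho:(N,G)\to(M,-g)$ is a metric submersion, and $T\rho(\hD_{\hX}\hY)=\nabla_XY$.
\item\label{s3} If $|e|\leq2k-2$, the choice $t=0$ is possible. With this choice and $e\neq0$, the AH structure is \emph{closed}, meaning $d\chi=0$, if and only if $|e|=2k-2$ and $\nabla$ is the Levi-Civita connection of $g$. In that case $g$ has constant curvature $-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\kappa=2\pi e/\vol_g(M)$, and let $\omega$ be $\kappa$ times the area form of $g$. As $\int_M\omega=2\pi e$, the curvature of any principal connection differs from $\omega$ by an exact form, so some $\beta$ has curvature $\omega$. Then \eqref{compatible} holds with $\alpha=-\kappa^2$, and \eqref{scondition} reads $s^2=(1+t)^{-1}-\kappa^2$. This has a real solution when $1+t$ is positive and small. Theorem \ref{maintheorem} gives \eqref{s1}, and \eqref{s2} is apparent from \eqref{table} and the form of $G$.

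The connections $\nabla$ and $\bnabla$ differ from the Levi-Civita connection by $\mp\tfrac12L_{ij}{}^k$. Averaging their Ricci tensors cancels the terms linear in $L$ and leaves $-g_{ij}=Kg_{ij}-\tfrac14L_{ip}{}^qL_{jq}{}^p$, where $K$ is the Gauss curvature. Thus $K=-1+\tfrac18|L|^2$. By the Gauss--Bonnet theorem, $\vol_g(M)\geq2\pi(2k-2)$, with equality exactly when $L=0$. So $|e|\leq2k-2$ implies $\kappa^2\leq1$, and $t=0$ is possible. For $t=0$ and $e\neq0$, the form $d\chi=-2s\rho^{\ast}\omega$ vanishes exactly when $\kappa^2=1$, that is, when $|e|=2k-2$ and $L=0$.
\end{proof}

\begin{remark}
Claim \eqref{s3} is the precise form of the last assertion of \cite[Theorem 10.13]{Fox-conelike}. The condition $L=0$ alone does not force $|e|=2k-2$, since a hyperbolic structure can be lifted to every $N$.
\end{remark}

\section{Cone connections revisited}\label{conesection}
A torsion-free connection $D$ on $N$ is \emph{radiant} if $D\rad=\Id$. A \emph{planelike surface} is a totally geodesic surface tangent to $\rad$, and $D$ is \emph{conelike} if every tangent two-plane containing $\rad$ is tangent to such a surface. An \emph{extended projective structure} is a class of pairs $(\nabla,\beta)$ under the equivalence $(\nabla,\beta)\sim(\nabla+2\gamma_{(i}\delta_{j)}{}^k,\beta-\rho^{\ast}\gamma)$, where $\gamma$ is a one-form on $M$. A pair $(\nabla,\beta)$ determines the tensors
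\begin{align*}
P_{ij}&=\tfrac1{1-n}\ric(\nabla)_{(ij)}-\tfrac1{n+1}\ric(\nabla)_{[ij]},& \eta_{ij}&=\omega_{ij}+2P_{[ij]},\\
B_{ijk}{}^l&=R_{ijk}{}^l+2\delta_{[i}{}^lP_{j]k}-2P_{[ij]}\delta_k{}^l,& C_{ijk}&=2\nabla_{[i}P_{j]k}.
\end{align*}
The form $\eta$ is closed, since $P_{[ij]}$ is a constant multiple of the curvature of the determinant line bundle. An immersed curve $x$ in $M$ is a \emph{projectively parametrized geodesic} if $\nabla_{\dot x}\dot x=q\dot x$ for a function $q$ satisfying $\dot q-\tfrac12q^2=2P(\dot x,\dot x)$. The cone connection is defined as in Section \ref{liftsection}, but $P_{(ij)}$ may now be degenerate.

\begin{theorem}[{\cite[Theorem 6.2]{Fox-conelike}}]
\leavevmode
\begin{enumerate}
\item\label{c1} A radiant connection on $N$ invariant under the principal action induces an extended projective structure $[\nabla,\beta]$. It is conelike, and its planelike surfaces are locally the preimages of the unparametrized geodesics of $\nabla$.
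\item\label{c2} Each extended projective structure is induced by exactly one such connection having antisymmetric Ricci tensor. This is the cone connection $\hnabla$ of any representative pair, and $\ric(\hnabla)=-\tfrac{n+1}{2}\rho^{\ast}\eta$. Its curvature vanishes when any argument is $\rad$. On horizontal lifts, its horizontal and vertical components are
\[
B_{ijk}{}^l-\delta_{[i}{}^l\eta_{j]k}+\eta_{ij}\delta_k{}^l\qquad\text{and}\qquad C_{ijk}+\tfrac12\nabla_k\eta_{ij}.
\]
\item\label{c3} An immersed curve in $M$ is a projectively parametrized geodesic if and only if it is the projection of a geodesic of $\hnabla$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $\beta$. If $D$ is invariant, so is the vector field $D_{\hX}\hY$. Hence the invariant radiant connections are exactly the connections \eqref{table} with $S=\Id$ and $c=1$. Replacing $\beta$ by $\beta-\rho^{\ast}\gamma$ replaces $\hX$ by $\hX+\gamma(X)\rad$, and so adds $\gamma(X)Y+\gamma(Y)X$ to $\nabla_XY=T\rho(D_{\hX}\hY)$. Thus $[\nabla,\beta]$ depends only on $D$. A surface tangent to $\rad$ is locally the preimage of a curve, and by \eqref{table} it is totally geodesic exactly when the curve is an unparametrized geodesic. This proves \eqref{c1}.

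By Lemma \ref{riccilemma}, $\ric(D)=\rho^{\ast}(\ric(\nabla)+(n-1)Q-\omega)$. This is antisymmetric exactly when $Q_{(ij)}=P_{(ij)}$, which gives existence and uniqueness in \eqref{c2}. In that case $Q=P-\tfrac12\eta$, and substitution in this formula and in \eqref{curvature}, using $d\eta=0$, gives the stated curvatures.

A lift of $x$ has velocity $(\dot x)^{\wedge}+b\rad$, and every function $b$ arises from some lift. By \eqref{table}, the lift is a geodesic of $\hnabla$ exactly when $\nabla_{\dot x}\dot x=-2b\dot x$ and $\dot b+b^2+P(\dot x,\dot x)=0$. Setting $q=-2b$ proves \eqref{c3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe-Hasegawa}
N.~Abe and K.~Hasegawa, \emph{An affine submersion with horizontal distribution and its applications}, Differential Geom. Appl. \textbf{14} (2001), 235--250.

\bibitem{Calderbank-Pedersen}
D.~M.~J. Calderbank and H.~Pedersen, \emph{Einstein--Weyl geometry}, Surveys in Differential Geometry VI: Essays on Einstein Manifolds, International Press, Boston, 1999, 387--423.

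\bibitem{Cheng-Yau-mongeampere}
S.~Y. Cheng and S.~T. Yau, \emph{On the regularity of the Monge--Amp\`ere equation $\det(\partial^2u/\partial x_i\partial x_j)=F(x,u)$}, Comm. Pure Appl. Math. \textbf{30} (1977), 41--68.

\bibitem{Cheng-Yau-spheres}
S.~Y. Cheng and S.~T. Yau, \emph{Complete affine hypersurfaces. I. The completeness of affine metrics}, Comm. Pure Appl. Math. \textbf{39} (1986), 839--866.

\bibitem{Fox-ahs}
D.~J.~F. Fox, \emph{Geometric structures modeled on affine hypersurfaces and generalizations of the Einstein Weyl and affine hypersphere equations}, arXiv:0909.1897.

\bibitem{Fox-conelike}
D.~J.~F. Fox, \emph{Conelike radiant structures}, arXiv:2106.04270.

\bibitem{Kobayashi}
S.~Kobayashi, \emph{Topology of positively pinched Kaehler manifolds}, T\^ohoku Math. J. (2) \textbf{15} (1963), 121--139.

\bibitem{Loftin}
J.~C. Loftin, \emph{Affine spheres and convex $\mathbb{RP}^n$-manifolds}, Amer. J. Math. \textbf{123} (2001), 255--274.

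\bibitem{ONeill}
B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem{Pedersen-Swann}
H.~Pedersen and A.~Swann, \emph{Riemannian submersions, four-manifolds and Einstein--Weyl geometry}, Proc. London Math. Soc. (3) \textbf{66} (1993), 381--399.

\bibitem{Thomas}
T.~Y. Thomas, \emph{The differential invariants of generalized spaces}, Cambridge University Press, 1934.

\end{thebibliography}
\end{document}
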